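\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\Z^d}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\vol}{\operatorname{vol}}

\title{All-order expansion of the critical point for oriented percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical point of nearest-neighbor oriented percolation on $\Zd\times\Z_+$ has an asymptotic expansion to all orders in $1/(2d)$, with rational coefficients and a Borel-type bound on the remainder. We compute it through the fifth order, which extends Kawamoto's fourth-order expansion and corrects two of its coefficients. The same proof establishes Blease's series for the fully oriented lattice.
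\end{abstract}

\section{Introduction}
Let $\Lambda=\Zd\times\Z_+$ and $\Omega=\{\pm e_1,\dots,\pm e_d\}$, and put
\begin{align}
N=|\Omega|,\qquad s=\frac1N,\qquad D(x)=s\,\ind{x\in\Omega}.
\end{align}
A bond leads from $(x,t)$ to $(y,t+1)$ whenever $y-x\in\Omega$. Given $p\in[0,N]$, the bonds are independently open with probability $q=ps$. Let $\theta_p$ be the probability that an infinite open path starts at the origin $\bs o=(o,0)$, and let
\begin{align}
p_c=\inf\{p:\theta_p>0\}.
\end{align}
Our main result describes $p_c$ to every order in $s=1/(2d)$.

\begin{thm}\label{thm:main}
There are rational numbers $\alpha_0,\alpha_1,\dots$ and a constant $C$ such that, for all $d\ge1$ and all $M\ge1$,
\begin{align}\label{eq:borel}
\Big|p_c-\sum_{i=0}^{M-1}\alpha_is^i\Big|\le C^MM!\,s^M.
\end{align}
The first terms are
\begin{align}\label{eq:main}
p_c=1+(2d)^{-2}+\frac{10}{3}(2d)^{-3}+\frac{385}{24}(2d)^{-4}+\frac{11999}{120}(2d)^{-5}+O(d^{-6}).
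\end{align}
\end{thm}

Each $\alpha_i$ is obtained from a finite enumeration, through \eqref{eq:formal} below. Taking $M=\lfloor N/(eC)\rfloor$ in \eqref{eq:borel} shows that the series determines $p_c$ up to an error exponentially small in $d$.

The proof also applies to $\Omega=\{e_1,\dots,e_d\}$, for which $s=1/d$. This is percolation on $\Zd$ with every edge oriented in the positive direction. We call it the \emph{fully oriented} model, and the previous one the \emph{nearest-neighbor} model.

\begin{thm}\label{thm:blease}
The fully oriented model also satisfies \eqref{eq:borel}, with its own rational coefficients, and
\begin{align}\label{eq:blease}
p_c=1+\frac12d^{-2}+d^{-3}+3d^{-4}+\frac{21}{2}d^{-5}+\frac{479}{12}d^{-6}+O(d^{-7}).
\end{align}
\end{thm}

\begin{rmk}[Comparison with the fourth-order expansion]
Kawamoto \cite[Theorem 1.1]{K25} states, for the nearest-neighbor model, that $p_c=1+s^2+\frac72s^3+\frac{129}{8}s^4+O(s^5)$. The last two coefficients differ from those in \eqref{eq:main}. The first difference can be located exactly. There are $N$ bond-disjoint paths from $\bs o$ to $(o,2)$, so these vertices are doubly connected with probability
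\begin{align}
1-(1-q^2)^N-Nq^2(1-q^2)^{N-1}=\frac{p^4}{2}s^2-\Big(\frac{p^4}{2}+\frac{p^6}{3}\Big)s^3+O(s^4).
\end{align}
In \cite[Proposition 4.1]{K25}, the term $p^6/3$ appears as $p^6/2$, and this accounts for $\frac72-\frac{10}{3}=\frac16$. We do not trace the difference at fourth order. No result of \cite{K25} is used here.
\end{rmk}

\textbf{Earlier work on the critical point.}
The closest work is \cite{K25}, which uses the lace expansion. It raises both the existence of an all-order expansion and the bound \eqref{eq:borel} as expected but unproved. For the fully oriented model, the coefficients in \eqref{eq:blease} were found non-rigorously by Blease \cite{B77}. Cox and Durrett \cite{CD83} proved that $p_c-1$ lies between $\frac12d^{-2}+o(d^{-2})$ and $d^{-2}+O(d^{-3})$. Spread-out models were treated by van der Hofstad and Sakai \cite{HS05}.

All-order expansions are due to Hara and Slade \cite{HS95} for the self-avoiding walk, and to van der Hofstad and Slade \cite{HGS05} for unoriented percolation. Graham \cite{G10} proved the analogue of \eqref{eq:borel} for the self-avoiding walk.

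\textbf{Origins of the method.}
From the work on self-avoiding walk \cite{K64,HS95,G10} we take the finite-memory approximation and the classification of graphs by the number of coordinates they use. Selecting an open path by means of an ordering appears in \cite{HS05,K25}. The cancellation in Lemma~\ref{lmm:time} is a crude form of the expansion of Brydges and Spencer \cite{BS85}, and the continuity argument in Proposition~\ref{prp:apriori} is the usual bootstrap \cite{S06}. Mean-field bounds for oriented percolation go back to Nguyen and Yang \cite{NY93}. We need only weak bounds of this kind, uniform in $d$, and we derive them directly from Harris' inequality.

\textbf{Toward Borel summability.}
By \eqref{eq:alphabd} below, the Borel transform $\sum_i\alpha_iz^i/i!$ converges near the origin. Sokal's criterion \cite{S80} for Borel summability would require an analytic extension of $p_c$ to complex $s$ for which \eqref{eq:borel} remains valid. We do not construct such an extension, and we do not decide whether $\sum_i\alpha_is^i$ diverges.

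\subsection{Organization of the paper}
Section~\ref{sec:exp} defines the expansion and deduces both theorems from Propositions~\ref{prp:trunc} and \ref{prp:gamma}. Section~\ref{sec:pre} bounds the critical two-point function. Proposition~\ref{prp:trunc} is proved in Section~\ref{sec:trunc}, and Proposition~\ref{prp:gamma} in Section~\ref{sec:gamma}. Two elementary lemmas are proved in the appendix. Unless a model is named, statements hold for both.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $C$ and $c$ are positive absolute constants, not necessarily the same at each occurrence. They never depend on $d$, $p$, $L$ or $M$.
\item A \emph{layer} is the set of bonds between two consecutive times. We write $\bs x\to\bs y$ if an open path leads from $\bs x$ to $\bs y$.
\item For functions on $\Zd$, $*$ is convolution and $\hat f(\xi)=\sum_xf(x)e^{i\xi\cdot x}$. The uniform probability measure on $[-\pi,\pi]^d$ is denoted by $\vol$.
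\item We put $\tau_n(x)=\mathbb P_p(\bs o\to(x,n))$, $T_n=\sum_x\tau_n(x)$ and $S_n=\sup_x\tau_n(x)$.
\end{itemize}

\section{The diagram expansion for oriented percolation}\label{sec:exp}
This section sets up an equation for $p_c$ in terms of finite graphs and ends with the proof of the theorems.

\begin{dfn}
A \emph{diagram} of \emph{height} $m\ge1$ is a nonempty union $G$ of paths from $\bs o$ to a common endpoint $(x,m)$. Let $|G|$ be its number of bonds and $v(G)$ its number of vertices, and set
\begin{align}
\sigma(G)=(-1)^{|G|-v(G)+1}.
\end{align}
A bond \emph{uses} coordinate $i$ if its step is $\pm e_i$, and $\dim G$ is the number of coordinates used in $G$. The diagram is \emph{irreducible} if it has at least two vertices at each time $1,\dots,m-1$.
\end{dfn}

\begin{dfn}[Expansion coefficients]
For $j\ge4$, let
\begin{align}
\gamma_j=-\sum_{G\text{ irreducible},\ |G|=j}\sigma(G).
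\end{align}
\end{dfn}

The signs come from the following known identity \cite{AE77,SP78}. A short proof is included in the appendix.

\begin{lmm}\label{lmm:sign}
For every bond configuration and every vertex $\bs x$ with positive time,
\begin{align}
\ind{\bs o\to\bs x}=\sum_{G\text{ with endpoint }\bs x}\sigma(G)\,\ind{G\text{ is open}}.
\end{align}
\end{lmm}

We also need two counting facts.

\begin{lmm}\label{lmm:count}
{\rm(i)} A diagram of height $m$ satisfies $\dim G\le(|G|+m)/2$. If it is irreducible and $m\ge2$, then $\dim G\le|G|/2$ and $m\le|G|/2$.

{\rm(ii)} At most $(6k)^j$ diagrams with $j$ bonds use only coordinates from a given set of size $k$.
\end{lmm}

\begin{proof}
(i) Suppose that a coordinate is used by exactly one bond. That coordinate of the endpoint is then nonzero, so every path to the endpoint in $G$ contains the bond, and the bond is alone in its layer. There are at most $m$ such bonds. An irreducible diagram with $m\ge2$ has at least two bonds in every layer.

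(ii) List the vertices other than the endpoint by increasing time, and lexicographically within each time. There are at most $j$ of them. For each, record which of the $2k$ possible steps give outgoing bonds of $G$. After padding with zeros, this is a binary word of length $2kj$ with $j$ ones, from which $G$ can be recovered layer by layer. Finally, $\binom{2kj}{j}\le(2ek)^j$.
\end{proof}

The rest of the paper proves the next two propositions.

\begin{prp}\label{prp:trunc}
There are $C,c>0$ such that, for all integers $d$ and $L$ with $1\le L\le cd$, we have $1\le p_c\le\frac87$ and
\begin{align}\label{eq:trunc}
\Big|p_c-1-\sum_{j=4}^{2L}\gamma_j(sp_c)^j\Big|\le\Big(\frac{CL}{d}\Big)^{L/4}.
\end{align}
\end{prp}

\begin{prp}\label{prp:gamma}
We have $\gamma_5=0$, and the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&\text{nearest-neighbor}&\text{fully oriented}\\\hline
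\gamma_4&N^2-\frac32N&\frac12N^2-\frac12N\\
\gamma_6&\frac{29}{6}N^3-19N^2+\frac{59}{3}N&\frac32N^3-\frac72N^2+2N\\
\gamma_7&-4N^3+12N^2-9N&-N^3+2N^2-N\\
\gamma_8&\frac{841}{24}N^4-\frac{1051}{4}N^3+O(N^2)&\frac{13}{2}N^4-\frac{57}{2}N^3+\frac{85}{2}N^2+O(N)\\
\gamma_9&-\frac{241}{6}N^4+O(N^3)&-6N^4+\frac{62}{3}N^3+O(N^2)\\
\gamma_{10}&\frac{40189}{120}N^5+O(N^4)&\frac{71}{2}N^5-\frac{487}{2}N^4+O(N^3)\\
\gamma_{11}&&-35N^5+O(N^4)\\
\gamma_{12}&&\frac{461}{2}N^6+O(N^5)
\end{array}
\]
\end{prp}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:blease}, assuming Propositions~\ref{prp:trunc} and \ref{prp:gamma}]
Write $N=\nu d$, where $\nu\in\{1,2\}$. Sorting diagrams by the set of coordinates they use, and applying Lemma~\ref{lmm:count}, gives
\begin{align}
\gamma_j=\sum_{1\le k\le j/2}\gamma_{j,k}\binom dk,\qquad|\gamma_{j,k}|\le(6k)^j,
\end{align}
with integers $\gamma_{j,k}$ independent of $d$. Hence $\gamma_js^j=g_j(s)$, where
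\begin{align}
g_j(z)=\sum_{1\le k\le j/2}\frac{\gamma_{j,k}}{\nu^kk!}\,z^{j-k}\prod_{i=0}^{k-1}(1-\nu iz).
\end{align}
This polynomial has rational coefficients and is divisible by $z^{\lceil j/2\rceil}$. Therefore
\begin{align}\label{eq:formal}
P=1+\sum_{j\ge4}g_j(z)P^j
\end{align}
has a unique formal power series solution $P=\sum_i\alpha_iz^i$. Each $\alpha_i$ is rational and depends only on the $g_j$ with $j\le2i$.

For complex $z$ with $|z|\le1/j$, the inequality $k!\ge(k/e)^k$ yields
\begin{align}
|g_j(z)|\le\sum_{1\le k\le j/2}6^j(2e)^k(k|z|)^{j-k}\le(Cj|z|)^{j/2}.
\end{align}
So there is an absolute constant $c_0>0$ such that $|g_j(z)|\le8^{-j}$ whenever $j\le8M$ and $|z|\le c_0/M$. For these $z$, the map
\begin{align}
p\mapsto\Phi_M(p,z):=1+\sum_{j=4}^{8M}g_j(z)p^j
\end{align}
sends the complex disc $|p|\le2$ into itself, and its derivative there is at most $\frac12$ in modulus. Its iterates converge uniformly to a fixed point $P_M(z)$, which is holomorphic for $|z|<c_0/M$ and bounded by $2$. The Taylor coefficients of $P_M$ through order $4M$ are the $\alpha_i$. Cauchy's estimates give
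\begin{align}
|\alpha_M|&\le2(M/c_0)^M,\label{eq:alphabd}\\
\Big|P_M(s)-\sum_{i<M}\alpha_is^i\Big|&\le4(Ms/c_0)^M\qquad\text{if }Ms\le c_0/2.\label{eq:cauchy}
\end{align}

Choose $c_1\le c_0/2$ so small that Proposition~\ref{prp:trunc} applies with $L=4M$ whenever $Ms\le c_1$. In that case the contraction property gives
\begin{align}
|p_c-P_M(s)|\le2|p_c-\Phi_M(p_c,s)|\le(CMs)^M.
\end{align}
Together with \eqref{eq:cauchy} and $M^M\le e^MM!$, this proves \eqref{eq:borel}.

If $Ms>c_1$, then \eqref{eq:alphabd} gives $|\alpha_i|s^i\le2(Ms/c_1)^M$ for all $i<M$. Moreover $\sup_dp_c<\infty$, because $p_c\le N$ always and $p_c\le\frac87$ for large $d$. So \eqref{eq:borel} holds in this case too.

It remains to insert Proposition~\ref{prp:gamma} into \eqref{eq:formal}. In both models $\alpha_0=1$ and $\alpha_1=0$. For the nearest-neighbor model, $\alpha_2=1$ and
\begin{align*}
\alpha_3&=-\tfrac32+\tfrac{29}{6}=\tfrac{10}{3},\qquad\alpha_4=4-19-4+\tfrac{841}{24}=\tfrac{385}{24},\\
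\alpha_5&=\big(\tfrac{40}{3}-6\big)+\big(29+\tfrac{59}{3}\big)+12-\tfrac{1051}{4}-\tfrac{241}{6}+\tfrac{40189}{120}=\tfrac{11999}{120}.
\end{align*}
The successive terms come from $j=4,6,7,8,\dots$. For the fully oriented model, $\alpha_2=\frac12$ and
\begin{align*}
\alpha_3&=-\tfrac12+\tfrac32=1,\qquad\alpha_4=1-\tfrac72-1+\tfrac{13}{2}=3,\\
\alpha_5&=(2-1)+\big(\tfrac92+2\big)+2-\tfrac{57}{2}-6+\tfrac{71}{2}=\tfrac{21}{2},\\
\alpha_6&=\big(\tfrac{27}{4}-2\big)+\big(9-\tfrac{21}{2}\big)-\big(\tfrac72+1\big)+\big(26+\tfrac{85}{2}\big)+\tfrac{62}{3}-\tfrac{487}{2}-35+\tfrac{461}{2}=\tfrac{479}{12}.\qedhere
\end{align*}
\end{proof}

\section{Preliminary estimates for the two-point function}\label{sec:pre}
The aim of this section is the following bound.

\begin{prp}\label{prp:apriori}
There are $d_0$ and $C$ such that, for $d\ge d_0$, $p=p_c$ and $n\ge1$,
\begin{align}
1\le T_n\le\tfrac87,\qquad S_n\le Cn^{-6}.
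\end{align}
In particular, $1\le p_c=T_1\le\frac87$.
\end{prp}

We use two results from the literature. One is Harris' inequality \cite{H60}: under a product measure, decreasing events are positively correlated. The other is the sharpness of the phase transition, which Aizenman and Barsky proved for translation-invariant models with or without orientation.

\begin{thm}[Aizenman and Barsky \cite{AB87}]\label{thm:AB}
If $p<p_c$, then $\sum_nT_n<\infty$.
\end{thm}

Since $\tau_1=pD$ and different layers are independent, a union bound gives
\begin{align}\label{eq:sub}
\tau_{m+n}\le\tau_m*\tau_n,\qquad T_{m+n}\le T_mT_n,\qquad S_{m+n}\le S_mT_n,\qquad\tau_n\le p^nD^{*n}.
\end{align}
The following random-walk bounds are proved in the appendix.

\begin{lmm}\label{lmm:rw}
For all $n,d\ge1$, $\sup_xD^{*n}(x)\le(n/d)^{n/2}$. For $d\ge240$ and $\vep>0$,
\begin{align}\label{eq:vol}
\vol\{\xi:1-|\hat D(\xi)|\le\vep\}\le(2^{17}\vep)^{30}.
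\end{align}
\end{lmm}

\subsection{The first open path}
Fix a total order on $\Omega$. Identify an $n$-step path from $\bs o$ with its sequence of steps $\omega\in\Omega^n$, and let $\omega(t)$ be its vertex at time $t$. For $0\le a<b\le n$, a \emph{bypass} of $\omega$ over $[a,b]$ is a path from $\omega(a)$ to $\omega(b)$ that shares no bond with $\omega$ and whose first step is lower than $\omega_{a+1}$.

Let $B_{a,b}(\omega)$ be the event that some such bypass is open. It is increasing, it depends only on bonds outside $\omega$ between times $a$ and $b$, and its probability is at most $S_{b-a}$. Put
\begin{align}
w(\omega)=\mathbb P_p(\text{no }B_{a,b}(\omega)\text{ occurs}),\qquad\delta(p)=\sum_{\ell\ge2}(\ell-1)S_\ell.
\end{align}

\begin{lmm}\label{lmm:path}
For all $m,n\ge1$,
\begin{align}
\tau_n(x)&=q^n\sum_{\omega:\,\omega(n)=(x,n)}w(\omega),\label{eq:path}\\
\tau_{m+n}&\ge(1-\delta(p))\,\tau_m*\tau_n\qquad\text{if }\delta(p)\le1.\label{eq:super}
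\end{align}
\end{lmm}

\begin{proof}
We claim that an open path $\omega$ is the lexicographically first open path to its endpoint exactly when it has no open bypass. Substituting an open bypass produces an earlier open path. Conversely, the part of an earlier open path between its first departure from $\omega$ and its next return is an open bypass. As bypasses use no bond of $\omega$, \eqref{eq:path} follows.

Now let $\omega$ be the concatenation of $\omega'\in\Omega^m$ and $\omega''\in\Omega^n$. Divide the pairs $(a,b)$ into those with $b\le m$, those with $a\ge m$, and those with $a<m<b$. At most $\ell-1$ pairs of the last kind have $b-a=\ell$. Harris' inequality and a union bound give $w(\omega)\ge w(\omega')w(\omega'')(1-\delta(p))$. Summing over $\omega$ proves \eqref{eq:super}.
\end{proof}

\subsection{Estimation of $T_n$ and $S_n$}
\begin{proof}[Proof of Proposition~\ref{prp:apriori}]
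Let $d\ge240$. Suppose first that $0<p<p_c$ and $\delta(p)\le\frac18$. By \eqref{eq:super}, $(\frac78T_n)^j\le T_{jn}$, which tends to $0$ as $j\to\infty$ by Theorem~\ref{thm:AB}. Hence, for $n\ge1$,
\begin{align}\label{eq:Tbd}
T_n\le\tfrac87,\qquad S_n\le ps\,T_{n-1}\le2s.
\end{align}

Consider the probability distributions $\mu_n=\tau_n/T_n$. By \eqref{eq:sub} and \eqref{eq:super}, the function $\mu_{2n}-\frac78\mu_n*\mu_n$ is nonnegative. Its total mass is $\frac18$, so
\begin{align}
|\hat\mu_{2n}|\le\tfrac78|\hat\mu_n|^2+\tfrac18.
\end{align}
Thus $h_i=1-|\hat\mu_{2^i}(\xi)|\in[0,1]$ satisfies $h_{i+1}\ge\frac78h_i(2-h_i)\ge\frac32\min\{h_i,\frac14\}$. Since $\mu_1=D$, induction gives
\begin{align}
h_i\ge\min\big\{\tfrac14,\ (\tfrac32)^i(1-|\hat D(\xi)|)\big\}.
\end{align}
By \eqref{eq:vol}, we therefore have $|\hat\mu_{2^i}|\le\frac34$ outside a set of measure at most $C(\frac23)^{30i}$. If $i\ge1$ and $n\ge40i2^i$, then \eqref{eq:sub}, \eqref{eq:Tbd} and Fourier inversion give
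\begin{align}
S_n\le(\tfrac87)^{40i+1}\int|\hat\mu_{2^i}|^{40i}\,d\vol\le C(\tfrac87)^{40i}\big[(\tfrac34)^{40i}+(\tfrac23)^{30i}\big]\le C2^{-8i}.
\end{align}
Choosing the largest such $i$ yields $S_n\le Cn^{-6}$; the case $n<80$ is trivial. The geometric mean of this bound and \eqref{eq:Tbd} is $S_n\le C\sqrt s\,n^{-3}$. Hence $\delta(p)\le C\sqrt s\le\frac1{16}$, provided $d\ge d_0$ for an absolute constant $d_0$.

So $\delta$ takes no value in $(\frac1{16},\frac18]$ on $[0,p_c)$. It is also continuous there. Indeed, each $S_n$ is continuous and nondecreasing in $p$, and $T_n$ decays exponentially for each $p<p_c$, by Theorem~\ref{thm:AB} and \eqref{eq:sub}. Since $\delta(0)=0$, the upper bounds on $T_n$ and $S_n$ hold for all $p<p_c$. They pass to $p_c$ by continuity for each fixed $n$.

Finally, $p_c\le\frac87<N$. If $T_n<1$ at $p_c$ for some $n$, the same would hold at some $p>p_c$. Then $\theta_p\le T_{jn}\le T_n^j\to0$, a contradiction.
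\end{proof}

\section{Analysis of the truncation error}\label{sec:trunc}
We now prove Proposition~\ref{prp:trunc}. Throughout the section, $p=p_c$, $1\le L\le cd$, and
\begin{align}
\eta=(2L/d)^{1/4},\qquad\vep=\sum_{\ell>L}S_\ell.
\end{align}
We take $c\le1/d_0$, so that Proposition~\ref{prp:apriori} applies. By \eqref{eq:sub} and Lemma~\ref{lmm:rw},
\begin{align}\label{eq:Sbd}
S_\ell\le\eta^{2\ell}\quad(\ell\le L),\qquad\vep\le\sum_{\ell>L}\big(\tfrac87S_L\big)^{1/2}(C\ell^{-6})^{1/2}\le C\eta^L.
\end{align}
Decreasing $c$, we may assume that $7\eta\le\frac14$ and $\vep\le\frac12$.

A set $A\subset\{1,\dots,m-1\}$ cuts $[0,m]$ into intervals $I$. Define
\begin{align}\label{eq:kappa}
T_A=\prod_IT_{|I|},\qquad\kappa_m=\sum_{A\subset\{1,\dots,m-1\}}(-1)^{|A|}T_A,
\end{align}
where $|I|$ is the length of $I$. Equivalently, $\sum_{n\ge0}T_nz^n=(1-\sum_{m\ge1}\kappa_mz^m)^{-1}$ as formal power series.

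\subsection{Truncation in time}
\begin{lmm}\label{lmm:time}
We have $\big|1-\sum_{m=1}^L\kappa_m\big|\le C(7\eta)^L$.
\end{lmm}

\begin{proof}
Given $\omega$, call $[a,b]$ \emph{active} if $b-a\le L$ and $B_{a,b}(\omega)$ occurs. Let
\begin{align}
\tilde T_n=q^n\sum_{\omega\in\Omega^n}\mathbb P_p(\text{no interval is active}),
\end{align}
and define $\tilde T_A$ and $\tilde\kappa_m$ from these numbers as in \eqref{eq:kappa}. By \eqref{eq:path}, $\tilde T_m=T_m$ and $\tilde\kappa_m=\kappa_m$ for $m\le L$.

For each $a$, the union of the events $B_{a,b}(\omega)$ with $b>a+L$ has probability at most $\vep$. Harris' inequality therefore gives
\begin{align}
(1-\vep)^n\tilde T_n\le T_n\le\tilde T_n.
\end{align}
By Proposition~\ref{prp:apriori}, the radius of convergence $\rho$ of $\sum_n\tilde T_nz^n$ lies in $[1-\vep,1]$.

Next we show that
\begin{align}\label{eq:kappabd}
|\tilde\kappa_m|\le(7\eta)^m\qquad(m\ge2).
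\end{align}
By the independence of layers and translation invariance, $\tilde\kappa_m=q^m\sum_{\omega\in\Omega^m}\mathbb E_p[J_\omega]$, where
\begin{align}
J_\omega=\sum_{A\subset\{1,\dots,m-1\}}(-1)^{|A|}\ind{A\text{ meets the interior of every active interval}}.
\end{align}
If some $t\in\{1,\dots,m-1\}$ is interior to no active interval, then adding or removing $t$ pairs off the terms, and $J_\omega=0$.

Otherwise, take a minimal family of active intervals $[a_i,b_i]$ whose interiors cover $\{1,\dots,m-1\}$, ordered by their left endpoints. By minimality, the right endpoints increase as well, and each interior contains an integer that lies in no other. Thus $b_i\le a_{i+2}$. The closed intervals cover $[0,m]$. Hence either the odd-numbered or the even-numbered ones form a family with disjoint interiors and total length at least $m/2$.

There are at most $3^m$ such families, since each unit step is uncovered, begins an interval, or continues one. By independence and \eqref{eq:Sbd}, all intervals of a given family are active with probability at most $\eta^m$. As $|J_\omega|\le2^m$, we get $|\tilde\kappa_m|\le(6p\eta)^m$, which proves \eqref{eq:kappabd}.

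It follows that $K(z)=\sum_{m\ge1}\tilde\kappa_mz^m$ is holomorphic for $|z|<4$. Since $\tilde\kappa_1=p\le\frac87$, we have $|K'|\le2$ on $[0,1]$. The series $\sum_n\tilde T_nz^n=1/(1-K(z))$ has nonnegative coefficients, so it is singular at $\rho$ by Pringsheim's theorem. This forces $K(\rho)=1$. Consequently,
\begin{align*}
\Big|1-\sum_{m=1}^L\kappa_m\Big|\le|K(\rho)-K(1)|+\sum_{m>L}|\tilde\kappa_m|\le2\vep+(7\eta)^L,
\end{align*}
and \eqref{eq:Sbd} completes the proof.
\end{proof}

\subsection{Truncation in the number of bonds}
\begin{lmm}\label{lmm:bonds}
For $1\le m\le L$,
\begin{align}
\Big|\kappa_m-\sum_{\substack{G\text{ irreducible of height }m\\|G|\le2L}}\sigma(G)q^{|G|}\Big|\le C^L\eta^{2L}.
\end{align}
\end{lmm}

\begin{proof}
Fix $A\subset\{1,\dots,m-1\}$, and a vertex $\bs y_t$ at each time $t\in A\cup\{m\}$. Let $E$ be the event that an open path from $\bs o$ visits all the $\bs y_t$. Let $\mathcal G$ be the set of diagrams of height $m$ whose only vertex at each of these times is $\bs y_t$. The sign $\sigma$ is multiplicative under concatenation. Applying Lemma~\ref{lmm:sign} on each interval therefore gives
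\begin{align}\label{eq:E}
\mathbf 1_E=\sum_{G\in\mathcal G}\sigma(G)\ind{G\text{ is open}}.
\end{align}
We claim that, in every configuration,
\begin{align}\label{eq:bonf}
\Big|\mathbf 1_E-\sum_{G\in\mathcal G,\ |G|\le2L}\sigma(G)\ind{G\text{ is open}}\Big|\le8^L\sum_{G\in\mathcal G,\ 2L<|G|\le3L}\ind{G\text{ is open}}.
\end{align}
If no open member of $\mathcal G$ has more than $2L$ bonds, the left side vanishes by \eqref{eq:E}. Otherwise, bound the left side by the number of open sets in $\mathcal G\cup\{\varnothing\}$ with at most $2L$ bonds. To each such set add open paths through the $\bs y_t$, one at a time, until it has more than $2L$ bonds. The result is an open member of $\mathcal G$ with at most $2L+m\le3L$ bonds. It has at most $8^L$ subsets, so \eqref{eq:bonf} follows.

Take expectations in \eqref{eq:bonf} and sum over the $\bs y_t$. The probabilities of $E$ add up to $T_A$. Then sum over $A$ with the signs $(-1)^{|A|}$. A diagram appears for exactly those $A$ that consist of times at which it has a single vertex, so only irreducible diagrams survive. The quantity in the lemma is thus at most
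\begin{align}\label{eq:rem}
16^L\sum_{j=2L+1}^{3L}q^j\,\#\{G\text{ of height }m:|G|=j\}.
\end{align}
For each such $j$, put $k=\lfloor(j+L)/2\rfloor$. Then $k\le2L\le d$ and $j-k\ge L/2$. By Lemma~\ref{lmm:count} and $q\le8/(7d)$, the $j$th summand in \eqref{eq:rem} is at most
\begin{align*}
\binom dk(6kq)^j\le\Big(\frac{ed}{k}\Big)^k\Big(\frac{7k}{d}\Big)^j\le(7e)^{3L}\Big(\frac kd\Big)^{j-k}\le C^L\eta^{2L}.&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:trunc}]
The bounds on $p_c$ are in Proposition~\ref{prp:apriori}. Sum Lemma~\ref{lmm:bonds} over $m\le L$. The diagrams of height $1$ contribute $Nq=p$. By Lemma~\ref{lmm:count}(i), every other irreducible diagram with at most $2L$ bonds has height at most $L$ and at least four bonds. These contribute $-\sum_{j=4}^{2L}\gamma_jq^j$. Lemma~\ref{lmm:time} now bounds the left side of \eqref{eq:trunc} by $(C\eta)^L$, as required.
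\end{proof}

\section{Analysis of $\gamma_j$}\label{sec:gamma}
This section proves Proposition~\ref{prp:gamma}. All diagrams here are irreducible and have height at least $2$.

In the nearest-neighbor model we consider $j\le10$, and a contribution $O(N^{j-6})$ to $\gamma_j$ is called \emph{negligible}. In the fully oriented model we consider $j\le12$, and negligible means $O(N^{j-7})$. For fixed $j$, there are $O(N^k)$ diagrams of dimension at most $k$. In the fully oriented model the dimension is at most the height, because all paths to a given endpoint have the same multiset of steps.

The \emph{shape} of a diagram is its isomorphism class as a directed graph. An \emph{embedding} of a shape $H$ is an injective map of its vertices into $\Lambda$ that sends the source to $\bs o$ and bonds to bonds. The number of diagrams of shape $H$ is the number of embeddings divided by $|\mathrm{Aut}\,H|$.

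The map $(y,t)\mapsto(x-y,m-t)$, where $(x,m)$ is the endpoint, shows that a shape and its time reversal contribute equally. We list only one of the two. Its \emph{weight} is $-\sigma(H)/|\mathrm{Aut}\,H|$, doubled if $H$ differs from its reversal. The contribution to $\gamma_j$ is then the weight times the number of embeddings.

A \emph{cut} is the set of bonds with exactly one end in a given vertex set. It \emph{separates} that set from its complement. For $j\in\{9,10\}$, consider partitions of the bonds of $H$ into cuts of size two, together with one cut of size three if $j=9$. Such a partition is \emph{admissible} if any two distinct vertices with the same time are separated by one of its cuts.

\begin{lmm}\label{lmm:cuts}
In the nearest-neighbor model, a shape with $j\in\{9,10\}$ bonds and $a$ admissible partitions has $aN^{j-5}+O(N^{j-6})$ embeddings.
\end{lmm}

\begin{proof}
By Lemma~\ref{lmm:count}, it suffices to count embeddings of dimension $k=\lfloor j/2\rfloor=j-5$. The bonds using a given coordinate form a cut, namely the boundary of the set where that coordinate is odd. Every layer has at least two bonds, so every bond lies on an unoriented cycle and no cut has size one. Hence the $k$ cuts have the stated sizes, and each is minimal. Removing one of them leaves two components. The corresponding coordinate is $0$ on the component of $\bs o$, and is constant and equal to $\pm1$ on the other.

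Conversely, given a partition, assign to its cuts signed unit vectors in distinct coordinates. There are $N(N-2)\cdots(N-2k+2)$ choices. Place each vertex at the sum of the vectors of the cuts separating it from $\bs o$. This sends bonds to bonds, and it is injective exactly when the partition is admissible.
\end{proof}

We use three observations when applying the lemma.
\begin{itemize}
\item A \emph{strand} is a maximal unoriented path whose inner vertices have degree two. Any two bonds of one strand form a cut. If replacing each strand by an edge gives a $3$-edge-connected multigraph, there are no other cuts of size two.
\item The neighbors of a vertex of degree two are separated by the partition unless its two bonds are paired. If they are paired, the vertex itself is separated from all others.
\item Suppose that a layer contains a $K_{2,2}$, that is, all four bonds from two vertices to two others. The ends of each of these bonds are joined by three bond-disjoint unoriented paths: the bond itself, one through earlier layers, and one through later layers. So the bond lies in no cut of size two, and for $j=10$ the shape is negligible.
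\end{itemize}
In the fully oriented model no layer contains a $K_{2,2}$, since two distinct vertices have at most one common child.

\subsection{Ladders}
A \emph{ladder} is a diagram with exactly two vertices at each intermediate time and at most three bonds in each layer. Any other diagram of height $m$ has at least $2m+2$ bonds. Consequently, at heights $m\ge5$ only ladders need to be counted.

Let $Nf_m$ be the number of ordered pairs of paths from $\bs o$ that first meet again at their final time $m$. Let $W_m$ be the number of ordered pairs of $m$-step paths from $\bs o$ with a common endpoint. Then
\begin{align}\label{eq:W}
W_m=\sum_{i=1}^mNf_iW_{m-i},\qquad W_0=1.
\end{align}
In the fully oriented model, $W_m$ is $(m!)^2$ times the coefficient of $y^m$ in $(\sum_{i\ge0}y^i/(i!)^2)^d$. For $m=1,\dots,6$ this gives
\begin{gather*}
d,\qquad2d^2-d,\qquad6d^3-9d^2+4d,\qquad24d^4-72d^3+82d^2-33d,\\
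120d^5-600d^4+O(d^3),\qquad720d^6+O(d^5).
\end{gather*}
In the nearest-neighbor model, $W_m$ counts closed walks of length $2m$, and is $\binom{2m}{m}$ times the same polynomial in $d$. Solving \eqref{eq:W} gives
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
&\text{nearest-neighbor}&\text{fully oriented}\\\hline
f_2&2N-3&N-1\\
f_3&10N^2-39N+40&3N^2-7N+4\\
f_4&74N^3-531N^2+O(N)&13N^3-53N^2+73N-33\\
f_5&706N^4+O(N^3)&71N^4-443N^3+O(N^2)\\
f_6&&461N^5+O(N^4)
\end{array}
\]

In a layer of a ladder with three bonds, exactly one bond joins the vertex with two children to the vertex with two parents. Call it a rung. A ladder with $r-1$ rungs is, in a unique way, a chain of $r$ unoriented cycles of heights $m_1,\dots,m_r\ge2$, where consecutive cycles share a rung.

There are $\frac12Nf_{m_1}$ choices for the first cycle. For each later cycle, there are two choices of the rung among the last bonds of the preceding cycle. There are then $f_{m_i}$ ways to complete it, by the symmetry between steps. These ladders therefore contribute
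\begin{align}\label{eq:ladder}
(-1)^{r-1}2^{r-2}Nf_{m_1}\cdots f_{m_r}\quad\text{to }\gamma_j,\qquad j=2(m_1+\dots+m_r)-r+1.
\end{align}

\subsection{The case where the height equals 2}\label{sec:two}
A diagram that is not a ladder has $r\ge3$ middle vertices. This is impossible in the fully oriented model. In the nearest-neighbor model it forces the endpoint to be $(o,2)$, and the contribution to $\gamma_{2r}$ is $(-1)^r\binom Nr$.

\subsection{The case where the height equals 3}
Write $u_i$ and $v_i$ for the vertices at times $1$ and $2$, and $\bs x$ for the endpoint. By time reversal, we may assume that there are no more $u$'s than $v$'s. A shape is determined by its middle layer, which is a bipartite graph without isolated vertices. In both models only $j\le10$ matters, so its sides have sizes $(2,2)$, $(2,3)$, $(2,4)$ or $(3,3)$.

The only non-ladder with sizes $(2,2)$ has middle layer $K_{2,2}$ and $j=8$. Its four middle vertices project to a unit square, which also contains the positions of $\bs o$ and $\bs x$. So it has dimension $2$ and is negligible. The shape with sizes $(2,3)$ and five middle bonds contains a $K_{2,2}$ and has $j=10$, so it too is negligible.

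The remaining shapes are listed below, where $ik$ denotes the bond from $u_i$ to $v_k$. The last two columns give the number of embeddings, with negligible terms omitted.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c|c}
&\text{middle layer}&j&\text{weight}&\text{nearest-neighbor}&\text{fully oriented}\\\hline
H_1&11,12,23&8&-1&2N^4-3N^3&2N^3-6N^2\\
H_2&11,21,12,23&9&1&0&N^3\\
H_3&11,21,12,13&9&1&2N^4&0\\
H_4&11,22,33&9&-1/6&13N^4&2N^3\\
H_5&11,12,13,24&10&1/3&2N^5&0\\
H_6&11,12,23,24&10&1/4&0&0\\
H_7&11,12,22,33&10&1&0&0\\
H_8&11,12,23,33&10&1/4&N^5&0
\end{array}
\]

We first verify the nearest-neighbor column.
\begin{itemize}
\item[$H_1$:] The displacement from $u_1$ to $\bs x$ is either $0$ or a sum of two orthogonal steps. In the first case there are $Nf_2$ choices for the walk $u_1,\bs o,u_2,v_3,\bs x$, and then $(N-1)(N-2)$ choices for $v_1,v_2$. In the second case there are $N(N-2)$ choices for the steps from $u_1$ to $v_1,v_2$. The vertex $v_3$ is one of the other $N-2$ neighbors of $\bs x$, all at distance $3$ from $u_1$. Two of them are reached from $u_1$ by three walks of length $3$, and the others by six. The total is
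\[
N(N-2)\big[(2N-3)(N-1)+6+6(N-4)\big]=2N^4-3N^3+O(N^2).
\]
\item[$H_2$:] This is a subdivision of $K_4$ with only three cuts of size two. All three must be used. One of them pairs the bonds at $\bs o$, which leaves $u_1$ and $u_2$ unseparated.
\item[$H_3$:] The three paths from $u_1$ to $\bs x$ force displacement $0$. There are $N(N-1)(N-2)f_2$ embeddings.
\item[$H_4$:] There are three strands of length $3$. The cut of size three takes one bond from each, and the other two bonds of each strand are paired. Admissibility means that at most one of the three chosen bonds is in the first layer, and at most one is in the last. This leaves $1+3+3+6=13$ partitions.
\item[$H_5$:] Strands of lengths $2,2,2,4$ join $u_1$ to $\bs x$. Of the three pairings of the long strand, only the one pairing the bonds at $\bs o$ is inadmissible.
\item[$H_6$:] The only cuts of size two are the five strands. One of them pairs the bonds at $\bs o$, so no partition is admissible.
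\item[$H_7$:] This is a subdivision of $K_4$ in which the bond $12$ lies in no cut of size two.
\item[$H_8$:] The cuts of size two are the four strands of length $2$ and $\{\bs ou_1,v_3\bs x\}$. They form one admissible partition.
\end{itemize}

In the fully oriented model, having three vertices at time $2$ forces the endpoint to be a sum of three distinct unit vectors. The diagram then lies in a unit cube. There are $N(N-1)(N-2)$ choices for $(v_1,v_2,v_3)$. They can be completed in $2,1,0,2$ ways for $H_1,H_2,H_3,H_4$, respectively. Shapes with $j=10$ contribute $O(N^3)$, which is negligible.

\subsection{The case where the height equals 4}\label{sec:four}
Write $w_i$ for the vertices at time $3$. Again only $j\le10$ matters. A non-ladder without a $K_{2,2}$ then has $j=10$. It has three vertices at one intermediate time and two at the others, with exactly three bonds in each layer adjacent to that time.

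If that time is $2$, the two vertices with a common parent either have a common child or do not. This gives $H_9$ and $H_{10}$. Times $1$ and $3$ give $H_{11}$ and its reversal.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c|c|c}
&u\to v&v\to w&\text{weight}&\text{nearest-neighbor}&\text{fully oriented}\\\hline
H_9&11,12,23&11,21,32&-1/2&10N^5&12N^4\\
H_{10}&11,12,23&11,22,32&-1&4N^5&8N^4\\
H_{11}&11,21,32&11,22&-1&10N^5&10N^4
\end{array}
\]

Each shape consists of three strands with common ends. In the nearest-neighbor model we therefore count pairings within strands.

For $H_9$ and $H_{11}$ the strands have lengths $2,2,6$, and admissibility forbids two disjoint pairs on the long strand. For $H_9$ these are the bonds at $\bs o$ and the bonds at $\bs x$. For $H_{11}$ they are the bonds at $u_3$ and the bonds at $\bs x$, because $v_1$ is never separated from $\bs o$. Both counts are $15-3-3+1=10$.

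For $H_{10}$ the lengths are $2,4,4$. The pair at $\bs o$ and the pair at $\bs x$ are forbidden, which leaves $2\cdot2$ partitions. All four are admissible, since the cut containing the bond $u_1v_1$ separates $v_1$ from $v_3$.

In the fully oriented model we may assume that the dimension is $4$. Fix one path of the shape, with distinct steps $\mathsf{abcd}$ in this order. There are $N^4+O(N^3)$ choices for these steps.
\begin{itemize}
\item[$H_9$:] Fix the path through $v_1$, which determines $v_2$. The path through $v_3$ is an ordering that neither starts with $\mathsf a$ nor ends with $\mathsf d$, and is neither $\mathsf{badc}$ nor $\mathsf{cadb}$. There are $14-2=12$ of these.
\item[$H_{10}$:] Fix the path through $v_2$. The other route from $\bs o$ to $w_2$ is $\mathsf{bca}$, $\mathsf{cab}$ or $\mathsf{cba}$. The other route from $u_1$ to $\bs x$ is $\mathsf{cdb}$, $\mathsf{dbc}$ or $\mathsf{dcb}$. Only the choice $(\mathsf{cab},\mathsf{cdb})$ makes $v_1=v_3$, so $8$ choices remain.
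\item[$H_{11}$:] Fix the path through $u_1$, which determines $u_2$. The path through $u_3$ starts with $\mathsf c$ or $\mathsf d$ and does not end with $\mathsf d$. There are $4+6=10$ choices.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prp:gamma}]
We add \eqref{eq:ladder} to the contributions found in Sections~\ref{sec:two}--\ref{sec:four}. In both models, $\gamma_4=\frac12Nf_2$, $\gamma_5=0$ and $\gamma_7=-Nf_2^2$. For the nearest-neighbor model,
\begin{align*}
\gamma_6&=\tfrac12Nf_3-\tbinom N3,\\
\gamma_8&=\tfrac12Nf_4+\tbinom N4-(2N^4-3N^3)+O(N^2),\\
\gamma_9&=-2Nf_2f_3+\big(2-\tfrac{13}{6}\big)N^4+O(N^3),\\
\gamma_{10}&=\tfrac12Nf_5-\tbinom N5+\big(\tfrac23+\tfrac14-5-4-10\big)N^5+O(N^4).
\end{align*}
For the fully oriented model, $\gamma_6=\frac12Nf_3$ and
\begin{align*}
\gamma_8&=\tfrac12Nf_4-(2N^3-6N^2)+O(N),\\
\gamma_9&=-2Nf_2f_3+\big(1-\tfrac13\big)N^3+O(N^2),\\
\gamma_{10}&=\tfrac12Nf_5+2Nf_2^3-(6+8+10)N^4+O(N^3),\\
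\gamma_{11}&=-N(2f_2f_4+f_3^2)+O(N^4),\\
\gamma_{12}&=\tfrac12Nf_6+O(N^5).
\end{align*}
Substituting the values of $f_m$ gives the proposition.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lmm:sign} and \ref{lmm:rw}}

\subsection{Proof of Lemma~\ref{lmm:sign}}
For a finite nonempty set $U$ of vertices with a common time, let $R(U)$ be the indicator that $\bs o\to\bs u$ for all $\bs u\in U$. Write $\underline b$ for the initial vertex of a bond $b$. If the common time is positive, then
\begin{align}
R(U)&=\prod_{\bs u\in U}\Big[1-\prod_{b\text{ ending at }\bs u}\big(1-\ind{b\text{ is open}}R(\{\underline b\})\big)\Big]\nonumber\\
&=\sum_F(-1)^{|F|-|U|}\ind{F\text{ is open}}\,R(\{\underline b:b\in F\}),
\end{align}
where $F$ ranges over the sets of bonds whose set of final vertices is exactly $U$. Start from $U=\{\bs x\}$ and iterate down to time $0$, where $R(U)=\ind{U=\{\bs o\}}$. The sequences of sets $F$ that remain are precisely the sequences of layers of the diagrams $G$ with endpoint $\bs x$. The signs multiply to $(-1)^{|G|-(v(G)-1)}=\sigma(G)$.\qed

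\subsection{Proof of Lemma~\ref{lmm:rw}}
Let $\phi(\xi)=d^{-1}\sum_{j=1}^de^{i\xi_j}$. Depending on the model, $\hat D$ is $\operatorname{Re}\phi$ or $\phi$, so $|\hat D|\le|\phi|$. The integral of $d^{2n}|\phi|^{2n}$ counts the pairs of words in $\{1,\dots,d\}^n$ that are rearrangements of each other. It is thus at most $n!\,d^n$, and
\begin{align}
\sup_xD^{*n}(x)\le\int|\phi|^n\,d\vol\le(n!/d^n)^{1/2}\le(n/d)^{n/2}.
\end{align}

For \eqref{eq:vol} we may assume that $\vep\le2^{-17}$. If $1-|\hat D(\xi)|\le\vep$, then
\begin{align}
\frac1{d^2}\sum_{j,l}\big(1-\cos(\xi_j-\xi_l)\big)=1-|\phi(\xi)|^2\le2\vep.
\end{align}
Hence, for some $l$, at least $d/2-1\ge d/4$ indices $j\ne l$ satisfy $1-\cos(\xi_j-\xi_l)\le4\vep$. Given $\xi_l$, these conditions are independent under $\vol$. Each has probability at most $\sqrt{2\vep}$, because $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$. A union bound over $l$ and the set of indices bounds the measure in \eqref{eq:vol} by
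\begin{align}
d\,2^d(2\vep)^{d/8}\le(2^{17}\vep)^{d/8}\le(2^{17}\vep)^{30},
\end{align}
where the last step uses $d\ge240$.\qed

\end{document}
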